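# Short proofs of the local Borg–Marchenko theorem and the spectral transform for singular Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunnhuber, Eckhardt, Kostenko and Teschl established a local Borg–Marchenko theorem and a scalar spectral transform for one-dimensional Dirac operators with two singular endpoints. We give short, complete proofs of both under the original hypotheses. Both start from one algebraic identity. The uniqueness proof needs no asymptotics for the Weyl solution, the Green's function or a fundamental system. It uses a norm bound for one entire $2\times2$ matrix and a single integration of a Riccati equation.

## 1. Setting and results

On an interval $(a,b)$, with $-\infty\le a<b\le\infty$, consider

$$
\tau=J\frac{d}{dx}+Q,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}q_0+p&q\\q&q_0-p\end{pmatrix},
$$

where $q_0,p,q\in L^1_{\rm loc}(a,b)$ are real. Let $H$ be a self-adjoint realization of $\tau$ in $L^2=L^2((a,b),\mathbb C^2)$ with separated boundary conditions. For $u,w\in\mathbb C^2$ write

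$$
u\cdot w=u_1w_1+u_2w_2,\qquad W(u,w)=u_1w_2-u_2w_1,
$$

and let $|u|$ be the Euclidean norm.

As in [BEKT], fix solutions $\Theta(z,x),\Phi(z,x)$ of $\tau u=zu$ that are entire in $z$ and real for real $z$. We require that $W(\Theta,\Phi)=1$ and that $\Phi(z,\cdot)$ lie in the domain of $H$ near $a$ for every $z$. Such a pair exists under [BEKT, Hypothesis 2.1]; the appendix recalls why.

The *singular Weyl function* $M$ is defined by requiring that

$$
\Psi(z,x)=\Theta(z,x)+M(z)\Phi(z,x),\qquad z\notin\mathbb R,
$$

lie in the domain of $H$ near $b$. By classical Weyl theory [We], $M$ is analytic off $\mathbb R$ and $M(\bar z)=\overline{M(z)}$.

For the first theorem, let $\tilde H$ be a second such operator on $(a,\tilde b)$, with its data marked by a tilde. A solution has *order at most $s$* if, for each $x$, both components are entire functions of order at most $s$.

**Theorem 1** (local Borg–Marchenko; [BEKT, Theorem 7.2]). *Let $q_0=\tilde q_0=0$, and let $\Theta,\Phi,\tilde\Theta,\tilde\Phi$ have order at most $s$, where $s\ge1$. Let $\Gamma$ be a finite union of nonreal rays dividing $\mathbb C$ into sectors of opening less than $\pi/s$. Suppose that, for one $x\in(a,b)\cap(a,\tilde b)$,*

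$$
\tilde\Phi_1(z,x)/\Phi_1(z,x)\to1\qquad(z\to\infty,\ z\in\Gamma).\tag{1}
$$

*Then for each $c\in(a,b)\cap(a,\tilde b)$ the following are equivalent.*

*(i) $Q=\tilde Q$ almost everywhere on $(a,c)$, and $\lim_{x\to a}W(\Phi(z,x),\tilde\Phi(z,x))=0$ for all $z$.*

*(ii) For each $\delta>0$ there is an entire function $F$ of order at most $s$ such that*

$$
\tilde M(z)-M(z)=F(z)+O\big(\Phi_1(z,c)^{-2}\big)
$$

*as $z\to\infty$ in the sector $|\operatorname{Im}z|\ge\delta|\operatorname{Re}z|$.*

The second theorem allows any $q_0$ and has no growth assumption.

**Theorem 2** (spectral transform; [BEKT, Theorem 2.3]). *There is a unique locally finite positive Borel measure $\rho$ on $\mathbb R$ such that, for $\lambda_0<\lambda_1$,*

$$
\tfrac12\big(\rho((\lambda_0,\lambda_1))+\rho([\lambda_0,\lambda_1])\big)
=\lim_{\varepsilon\downarrow0}\frac1\pi\int_{\lambda_0}^{\lambda_1}\operatorname{Im}M(\lambda+i\varepsilon)\,d\lambda.\tag{2}
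$$

*There is a unitary map $U:L^2\to L^2(\mathbb R,\rho)$ that carries $H$ to multiplication by $\lambda$. It is given by*

$$
Uf(\lambda)=\lim_{c\uparrow b}\int_a^c\Phi(\lambda,x)\cdot f(x)\,dx,\qquad
U^{-1}G(x)=\lim_{r\to\infty}\int_{-r}^r\Phi(\lambda,x)G(\lambda)\,d\rho(\lambda),\tag{3}
$$

*with limits in $L^2(\mathbb R,\rho)$ and $L^2$ respectively.*

### Earlier proofs

The local Borg–Marchenko theorem for Schrödinger operators is due to Simon [Si]. Bennewitz [Be], following ideas of Borg, proved it with the Phragmén–Lindelöf principle. His method was adapted to Dirac operators with a regular endpoint by Clark and Gesztesy [CG], and to singular Schrödinger operators in [KST, ET].

The simplest earlier proof of Theorem 1 known to me is the one in [BEKT], which follows this line. It imports several high-energy asymptotic formulas. Among them is $m_\pm(z)\to i$ for the two Weyl functions at an interior point ([EHS], [CG, §3]). The local theorems in [FKRS, GS] assume a regular endpoint and rely on a reconstruction of the potential. The approach of [EKT] gives global uniqueness by de Branges' ordering theorem.

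Theorem 2 goes back, for Schrödinger operators, to Kodaira, Kac, and Gesztesy and Zinchenko [GZ]. For its proof, [BEKT] refers to the simplified argument of [KST, §3]. Another approach uses Krein's directing functionals [FLL].

### What is new

The theorems are unchanged. The contribution is the removal of the following steps from their proofs.

| Step in [BEKT] or [KST] | Here |
|---|---|
| The asymptotics $\Phi_j\Psi_j\to i/2$, needed for an exact cancellation ([BEKT, Lemma 7.1]) | No cancellation is needed. A bound suffices, and $m_+\to i$ is never used. |
| Asymptotics of a fundamental system, combined with $m_-\to i$ ([BEKT, Lemma 2.11]) | One inequality, (7), gives all that is needed about $\Phi$. |
| Recovering $Q$ by differentiating quotients of solutions and comparing poles | The identity $\tilde\Phi=\Phi$ comes out directly. |
| Hadamard factorization in (i) ⇒ (ii) | Not used. |
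| Building $\rho$ interval by interval, with a separate argument at zeros of transforms ([KST, Lemma 3.3]) | One global formula, (10), with no exceptional points. |

The individual devices are known. We keep Bennewitz's use of Phragmén–Lindelöf. The quotient of two fundamental matrices comes from the method of spectral mappings [FY]. Riccati equations for Weyl functions go back to Atkinson (see [CG]), and their contractive form is used in [EGL, GS]. Formula (11) is from [KST], and the relation of $\rho$ to Weyl data at an interior point appears in [GZ].

Besides the setting above, we use only the spectral theorem, the Herglotz representation, Stieltjes inversion, and this consequence of the Phragmén–Lindelöf and Liouville theorems [Le, §6.1]:

**(PL)** *An entire function of order at most $s$ that is bounded on $\Gamma$ is constant.*

## 2. The basic identity

Put $u^\pm=u_1\pm iu_2$ and $v=ip-q$. The equation $\tau u=zu$ becomes

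$$
(u^+)'=-i(z-q_0)u^++vu^-,\qquad
(u^-)'=i(z-q_0)u^-+\bar v u^+.\tag{4}
$$

Let $\operatorname{Im}z>0$. For a nontrivial solution, (4) gives

$$
\big(|u^+|^2-|u^-|^2\big)'=2\operatorname{Im}z\,\big(|u^+|^2+|u^-|^2\big)>0.
$$

The quantity $|u^+|^2-|u^-|^2=2iW(\bar u,u)$ is the boundary form of $\tau$. Since the boundary conditions are self-adjoint and separated, it tends to $0$ at $a$ for $u=\Phi$, and at $b$ for $u=\Psi$. It is therefore positive for $\Phi$ and negative for $\Psi$ throughout $(a,b)$. Thus

$$
\alpha=\Phi^-/\Phi^+\quad\text{and}\quad\beta=\Psi^+/\Psi^-
\qquad\text{satisfy}\qquad|\alpha|<1,\quad|\beta|<1.
$$

Let $T=\Phi\cdot\Psi$. Since $W(\Psi,\Phi)=1$, multiplying out gives

$$
\Phi^+\Psi^-=T+i,\qquad\Phi^-\Psi^+=T-i.\tag{5}
$$

Hence $|T-i|<|T+i|$ and $\Phi^+\Psi^-(1-\alpha\beta)=2i$. Also $2|u|^2=|u^+|^2+|u^-|^2$, so $|\Phi|\le|\Phi^+|$ and $|\Psi|\le|\Psi^-|$. We conclude that

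$$
|\Phi|\,|\Psi|\le\frac{2}{1-|\alpha|},\qquad\operatorname{Im}T>0.\tag{6}
$$

The first inequality leads to Theorem 1, and the second to Theorem 2.

## 3. Proof of Theorem 1

**Lemma.** *Let $q_0=0$ and fix $x,t\in(a,b)$. As $\operatorname{Im}z\to\pm\infty$, with $\operatorname{Re}z$ arbitrary,*

$$
\text{(a)}\ \ \frac{\Phi(z,x)}{\Phi_1(z,x)}\to\binom{1}{\mp i},\qquad
\text{(b)}\ \ |\Phi(z,x)|\,|\Psi(z,x)|=O(1),\qquad
\text{(c)}\ \ \frac{\Phi_1(z,x)}{\Phi_1(z,t)}\sim e^{\mp iz(x-t)}.
$$

*Proof.* By complex conjugation we may assume $\operatorname{Im}z\to+\infty$. By (4),

$$
\alpha'-2iz\alpha=\bar v-v\alpha^2.
$$

The right side has modulus at most $2|v|$. Variation of constants on $[x-\ell,x]\subset(a,b)$ therefore gives

$$
|\alpha(z,x)|\le e^{-2\ell\operatorname{Im}z}+2\int_{x-\ell}^x|v|.\tag{7}
$$

Letting $\operatorname{Im}z\to\infty$ and then $\ell\to0$ shows that $\alpha(z,x)\to0$ for every $x$.

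Now (a) follows from $\Phi_1=\frac12(1+\alpha)\Phi^+$ and $\Phi_2=\frac1{2i}(1-\alpha)\Phi^+$, and (b) follows from (6). The first equation in (4) gives

$$
\frac{\Phi^+(z,x)}{\Phi^+(z,t)}=\exp\Big(-iz(x-t)+\int_t^xv\alpha\Big).
$$

The integral tends to $0$ by dominated convergence, which proves (c). ∎

Applying (c) to both operators shows that (1) holds for every $x\in(a,b)\cap(a,\tilde b)$.

**(ii) ⇒ (i).** Choose $\delta$ so small that the sector in (ii) contains $\Gamma$. Take the corresponding $F$ and put $\Delta=\tilde M-M-F$. Fix $x\in(a,c)$ and evaluate all solutions at $x$. Define the matrix $P(z)$ by

$$
P\Phi=\tilde\Phi,\qquad P\Theta=\tilde\Theta+F\tilde\Phi.
$$

Since $\det(\Theta,\Phi)=1$, the entries of $P$ are entire of order at most $s$.

For nonreal $z$ we have $P\Psi=\tilde\Psi-\Delta\tilde\Phi$. Every $\xi\in\mathbb C^2$ equals $W(\Psi,\xi)\Phi+W(\xi,\Phi)\Psi$, and $|W(u,w)|\le|u||w|$. Therefore

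$$
\|P\|\le|\tilde\Phi|\,|\Psi|+|\Phi|\,|\tilde\Psi|+|\Delta|\,|\Phi|\,|\tilde\Phi|.\tag{8}
$$

Let $z\to\infty$ on $\Gamma$. By (1) and (a), $|\tilde\Phi|\sim|\Phi|\sim\sqrt2\,|\Phi_1|$. So the first two terms in (8) are bounded, by (b). By (ii), the third is $O\big(|\Phi_1(z,x)/\Phi_1(z,c)|^2\big)$, which is bounded by (c) because $x<c$. By (PL), $P$ does not depend on $z$.

The sectors have opening less than $\pi$, so $\Gamma$ has a ray in the upper half-plane and one in the lower. Divide $P\Phi=\tilde\Phi$ by $\Phi_1$ and let $z\to\infty$ along these two rays. By (1) and (a), $P$ fixes both $\binom1{-i}$ and $\binom1i$, so it is the identity. Thus

$$
\tilde\Phi(z,x)=\Phi(z,x)\qquad(z\in\mathbb C,\ a<x<c).
$$

This gives the Wronskian condition in (i). Subtracting the two differential equations at $z=0$ gives $(Q-\tilde Q)\Phi(0,\cdot)=0$ almost everywhere on $(a,c)$. Since $\Phi(0,x)\ne0$,

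$$
0=\det(Q-\tilde Q)=-(p-\tilde p)^2-(q-\tilde q)^2.
$$

Hence $Q=\tilde Q$ almost everywhere on $(a,c)$.

**(i) ⇒ (ii).** On $(a,c]$ the functions $\Phi$ and $\tilde\Phi$ solve the same equation. Their Wronskian is therefore constant there, and it is zero by (i).

Evaluate all solutions at $c$. Then $\tilde\Phi=\gamma\Phi$, where $\gamma=W(\Theta,\tilde\Phi)$ is entire of order at most $s$. By (1), $\gamma\to1$ on $\Gamma$, so $\gamma\equiv1$ by (PL).

It follows that $W(\Theta-\tilde\Theta,\Phi)=0$. Hence $\Theta-\tilde\Theta=F\Phi$, where $F=W(\tilde\Theta,\Theta)$ is entire of order at most $s$. Thus $\tilde\Psi-\Psi=(\tilde M-M-F)\Phi$, and (b) gives

$$
(\tilde M-M-F)\,\Phi_1^2=\tilde\Phi_1\tilde\Psi_1-\Phi_1\Psi_1=O(1)
\qquad(|\operatorname{Im}z|\to\infty).
$$

This proves (ii), with the same $F$ for every $\delta$. ∎

## 4. Proof of Theorem 2

**Jumps.** Let $N$ be analytic at the nonreal points of a neighbourhood of $\mathbb R$, with $N(\bar z)=\overline{N(z)}$. Let $\nu$ be a locally finite positive measure. Say that $N$ *has jump* $\nu$ if, for every $r>0$,

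$$
N(z)-\int_{(-r,r)}\frac{d\nu(\lambda)}{\lambda-z}
$$

extends analytically across $(-r,r)$. The extension is real on $(-r,r)$. Stieltjes inversion for finite measures therefore gives (2) with $N,\nu$ in place of $M,\rho$. That formula determines $\nu$, so the jump is unique.

Let $h,k$ be analytic near $\mathbb R$, with $h\ge0$ and $k$ real on $\mathbb R$. Then

$$
N\text{ has jump }\nu\quad\Longrightarrow\quad hN+k\text{ has jump }h\nu,\tag{9}
$$

because $(h(z)-h(\lambda))/(\lambda-z)$ is analytic in both variables.

**The measure.** Fix $c\in(a,b)$ and evaluate the solutions there. By (6), $T$ is a Herglotz function, so it has as jump the measure $\mu$ in its Herglotz representation. We have $T=\Phi\cdot\Theta+M\,\Phi\cdot\Phi$, and $\Phi\cdot\Phi=|\Phi|^2>0$ on $\mathbb R$. By (9), $M$ has the jump

$$
d\rho(\lambda)=\frac{d\mu(\lambda)}{|\Phi(\lambda,c)|^2}.\tag{10}
$$

This proves (2).

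**Isometry.** Let $L^2_c$ denote the functions in $L^2$ with compact support in $(a,b)$. For $f\in L^2_c$, the function $\hat f(z)=\int_a^b\Phi(z,x)\cdot f(x)\,dx$ is entire. For nonreal $z$,

$$
(H-z)^{-1}f(x)=\Psi(z,x)\int_a^x\Phi\cdot f+\Phi(z,x)\int_x^b\Psi\cdot f.
$$

Indeed, the right side lies in the domain of $H$ near both endpoints, and $\tau-z$ maps it to $W(\Psi,\Phi)f=f$. Substituting $\Psi=\Theta+M\Phi$ and taking the inner product $\langle f,g\rangle=\int\bar f\cdot g$ gives

$$
\langle f,(H-z)^{-1}f\rangle=\hat f(z)\,\overline{\hat f(\bar z)}\,M(z)+k_f(z),\tag{11}
$$

with $k_f$ entire. The other two terms are symmetric under conjugation, so $k_f$ is real on $\mathbb R$.

Let $E(B)$ be the spectral projection of $H$ for a Borel set $B$. By the spectral theorem, the left side of (11) has jump $\langle f,E(\cdot)f\rangle$. Comparing jumps by (9) gives

$$
\langle f,E(B)f\rangle=\int_B|\hat f|^2\,d\rho.
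$$

Taking $B=\mathbb R$ shows that $f\mapsto\hat f$ extends to an isometry $U$ on $L^2$. For general $B$, polarization gives $U^*1_BU=E(B)$. Expanding the square now shows that $\|1_BUf-UE(B)f\|^2=0$, that is,

$$
1_BU=UE(B).\tag{12}
$$

**Surjectivity.** Let $G$ be orthogonal to the range of $U$. By (12), $\int_B\bar G\hat f\,d\rho=0$ for all $B$, so $G\hat f=0$ $\rho$-almost everywhere for each $f\in L^2_c$.

Given $\lambda\in\mathbb R$, take $f=1_K\Phi(\lambda,\cdot)$, where $K\subset(a,b)$ is a nondegenerate compact interval. Then $\hat f(\lambda)>0$, so $G$ vanishes $\rho$-almost everywhere near $\lambda$. Hence $G=0$ and $U$ is unitary. By (12), it carries $H$ to multiplication by $\lambda$.

**The formulas (3).** Suppose $f\in L^2$ vanishes near $b$. Since $\Phi(\lambda,\cdot)$ is square integrable near $a$, the transforms of $1_{(t,b)}f$ converge pointwise to $\int_a^b\Phi(\lambda,x)\cdot f(x)\,dx$ as $t\downarrow a$. They also converge to $Uf$ in norm, so this integral equals $Uf$.

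If $G\in L^2(\mathbb R,\rho)$ has compact support and $f\in L^2_c$, Fubini's theorem gives

$$
\langle f,U^{-1}G\rangle=\int_{\mathbb R}\overline{\hat f}\,G\,d\rho
=\int_a^b\overline{f(x)}\cdot\Big(\int_{\mathbb R}\Phi(\lambda,x)G(\lambda)\,d\rho(\lambda)\Big)dx.
$$

So $U^{-1}G$ is the inner integral. The general formulas (3) follow by truncation and the continuity of $U$ and $U^{-1}$. ∎

## Appendix. Existence of the pair $\Theta,\Phi$

Both theorems concern a given pair. For completeness we recall the standard construction (compare [GZ, KST]).

Hypothesis 2.1 of [BEKT] says that $H$, restricted to $(a,c)$ with the condition $u_1(c)=0$, has discrete spectrum $\{\mu_n\}$. Its classical Weyl function $m_-$ is then real meromorphic, with simple poles exactly at the $\mu_n$. For $z\notin\{\mu_n\}$, the solution with value $(1,-m_-(z))$ at $c$ lies in the domain of $H$ near $a$. For $z=\mu_n$, the solution with value $(0,1)$ does.

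Choose a real entire function $A$ with simple zeros exactly at the $\mu_n$, and put $B=-m_-A$. By the interpolation theorem for entire functions, choose a real entire $C$ with $C(\mu_n)=1/B(\mu_n)$. Then $D=(BC-1)/A$ is real entire. The solutions with $\Phi(z,c)=(A,B)$ and $\Theta(z,c)=(C,D)$ have the required properties.

## References

[Be] C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001), 131–132.

[BEKT] R. Brunnhuber, J. Eckhardt, A. Kostenko, G. Teschl, *Singular Weyl–Titchmarsh–Kodaira theory for one-dimensional Dirac operators*, Monatsh. Math. 174 (2014), 515–547; arXiv:1305.3099.

[CG] S. Clark, F. Gesztesy, *Weyl–Titchmarsh M-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators*, Trans. Amer. Math. Soc. 354 (2002), 3475–3534.

[EGL] B. Eichinger, E. Gwaltney, M. Lukić, *Stahl–Totik regularity for Dirac operators*, arXiv:2012.12889.

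[EHS] W. N. Everitt, D. B. Hinton, J. K. Shaw, *The asymptotic form of the Titchmarsh–Weyl coefficient for Dirac systems*, J. London Math. Soc. (2) 27 (1983), 465–476.

[EKT] J. Eckhardt, A. Kostenko, G. Teschl, *Inverse uniqueness results for one-dimensional weighted Dirac operators*, arXiv:1305.3100.

[ET] J. Eckhardt, G. Teschl, *Uniqueness results for Schrödinger operators on the line with purely discrete spectra*, arXiv:1110.2453.

[FKRS] B. Fritzsche, B. Kirstein, I. Ya. Roitberg, A. L. Sakhnovich, *Recovery of Dirac system from the rectangular Weyl matrix function*, arXiv:1106.1263.

[FLL] C. Fulton, H. Langer, A. Luger, *Mark Krein's method of directing functionals and singular potentials*, arXiv:1110.6709.

[FY] G. Freiling, V. Yurko, *Inverse Sturm–Liouville Problems and Their Applications*, Nova Science, 2001.

[GS] F. Gesztesy, A. Sakhnovich, *The inverse approach to Dirac-type systems based on the A-function concept*, arXiv:1903.00779.

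[GZ] F. Gesztesy, M. Zinchenko, *On spectral theory for Schrödinger operators with strongly singular potentials*, Math. Nachr. 279 (2006), 1041–1082.

[KST] A. Kostenko, A. Sakhnovich, G. Teschl, *Weyl–Titchmarsh theory for Schrödinger operators with strongly singular potentials*, Int. Math. Res. Not. 2012, 1699–1747.

[Le] B. Ya. Levin, *Lectures on Entire Functions*, Amer. Math. Soc., 1996.

[Si] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999), 1029–1057.

[We] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.
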